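# Anomaly of 4d Weyl Fermions with Finite Symmetries beyond Cyclic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anomaly of four-dimensional Weyl fermions for every finite Abelian symmetry and every embedding of fermion parity. The answer is a complete and independent list of integer-valued indices, each measured by the $\eta$-invariant of a five-manifold. A spectrum is anomaly-free exactly when, up to mass terms, it is a sum of pullbacks of the $\mathbf{16}$ of $\mathrm{Spin}(10)$. Restriction from a torus produces every anomaly exactly when the symmetry modulo fermion parity has at most two generators.

For an arbitrary finite group, the odd-order anomaly vanishes exactly when the odd parts of the Chern classes $c_1$ and $c_3$ vanish. We also determine the 2-primary anomaly for Abelian Sylow subgroups and, when fermion parity splits off, for dihedral and quaternion ones. In particular, one $Q_8$ doublet is anomalous. No finite list of test manifolds suffices for all finite groups.

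## I. Introduction

### A. Motivation

A model with several discrete symmetries can be anomalous even if each cyclic subgroup is anomaly-free. To decide whether the whole group can be gauged, one needs all the mixed conditions with their exact moduli. Higgsing a continuous symmetry suggests congruences, but it does not show that they agree with the Dai–Freed conditions. For that one must construct enough five-dimensional backgrounds.

### B. Previous Work

Discrete anomaly conditions go back to Ibáñez and Ross [2] and Banks and Dine [3]. Congruences mixing several cyclic factors appear in Csáki and Murayama [4]. Hsieh [5] and García-Etxebarria and Montero [6] computed Dai–Freed anomalies of cyclic groups and compared them with [2].

Our starting point is the paper of Wan [1], which gives integer-valued indices and manifold generators for $\mathrm{Spin}\times\mathbb Z_n$ and $\mathrm{Spin}\times_{\mathbb Z_2^{\rm F}}\mathbb Z_{2m}$. These cyclic formulas are the input for the later applications [7, 8]. Ref. [1] leaves general Abelian groups, surjectivity of the restriction map, and non-Abelian groups for future work.

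Bordism groups of several products of cyclic groups are computed in [9]. A related classification in lower dimension, for all finite Abelian groups, is given in [10]. Non-Abelian groups are treated through the determinant character in [11], and through bordism for particular groups in [12].

We use several existing ideas. Pulling anomalies back from a continuous group is the anomaly interplay of [13]. The fourth power of the augmentation ideal occurs for cyclic groups in [5]. Our manifolds include geometric Toda brackets, as used in [14], and we use the symmetry-breaking exact sequence of [15].

### C. Contribution of This Paper

We extend the two main theorems of [1] from cyclic groups to all finite Abelian groups and settle the surjectivity question. The main step identifies the functions of the charge that occur as $\eta$-invariants. We then treat non-Abelian groups. Our result for $Q_8$ and $\mathrm{SL}(2,\mathbb F_3)$ differs from that of [12], and we verify it on an explicit flat manifold.

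### D. Main results and conventions

Let $G$ be a finite group with a central element $z=(-1)^{\rm F}$ of order two. We write $\Omega_d^G$ and $\mathrm{TP}_d^G$ for the bordism and invertible-theory groups of $\mathrm{Spin}\times_{\mathbb Z_2^{\rm F}}G$. The symmetry $\mathrm{Spin}\times G_0$ is the case $G=\langle z\rangle\times G_0$.

A *spectrum* of left-handed Weyl fermions is a complex representation $R$ with $R(z)=-1$. Its anomaly is
$$\mathcal A(R)=\eta(-,R)\in\mathrm{TP}_5^G=\mathrm{Hom}(\Omega_5^G,\mathbb R/\mathbb Z),$$
where $\eta$ is the reduced $\eta$-invariant. These anomalies form a subgroup $\mathcal W(G)$.

A spectrum is *real* if it is the complexification of a real representation, that is, if it admits an invariant mass. Two spectra are *mass-equivalent* if they become isomorphic after a real spectrum is added to each.

A finite Abelian symmetry has the form
$$A=\mathbb Z_{2m}^{\rm F}\times\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_r}\subset T=\mathrm U(1)^{r+1},\tag{1}$$
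with $z$ in the first factor [10, App. A]. A fermion has charges $(q;x_1,\dots,x_r)$ with $q$ odd.

For each prime $p$, let $A_{(p)}$ be generated by $z$ and the Sylow $p$-subgroup. Write $A_{(p)}$ in the form (1), with $n_1\le\dots\le n_r$ powers of $p$. Then $m=1$ for odd $p$, and $m$ is a power of two for $p=2$. The tables assign indices to:

- every factor $\mathbb Z_{n_i}$, with charge $y$ and order $n$;
- every pair of these factors, with charges $x,y$ and orders $a\le b$;
- every triple, with charges $x,y,w$ and orders $a\le b\le c$.

**Table I.** Indices for $m=1$.

| | $p\ge5$ | $p=3$ | $p=2$ |
|---|---|---|---|
| factor | $y^3\bmod n$; $\ y\bmod n$ | $y^3\bmod 3n$; $\ \frac{y^3-y}3\bmod\frac n3$ | $y^3\bmod n$; $\ \frac{y^3-y}2\bmod\frac n4$ (none if $n=2$) |
| pair | $x^2y,\ xy^2\bmod a$ | $x^2y,\ xy^2\bmod a$ | $x^2y\bmod\min(2a,b,\frac{ab}4)$; $\ \frac{xy(x+y)}2\bmod\frac a2$ |
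| triple | $xyw\bmod a$ | $xyw\bmod a$ | $xyw\bmod\min(a,\frac{abc}8)$ |

For the second table, put
$$k=\min(m,n),\qquad l=\min(\tfrac m2,n),\qquad e=\tfrac{(q^2-1)y}8,\qquad F_j=12e+3qy^2+2y^3+jy.$$

**Table II.** Indices for $p=2$ and $m\ge2$.

| | case | indices |
|---|---|---|
| $\mathbb Z_{2m}^{\rm F}$ | always | $\frac{q^3+(2m-3)q}2\bmod 8m$; $\ \frac{q^3-q}8\bmod\frac m2$ |
| factor | always | $e\bmod l$; $\ \frac{y^3-y}2\bmod\frac n2$ |
| | $n\le2m$ | $F_k\bmod4k$; $\ \frac{y(qy+1)}2\bmod\frac n2$ |
| | $n\ge4m$ | $y\bmod n$; $\ 2e+\frac{y(qy+1)}2\bmod2m$ |
| pair | always | $\frac{xy(x+y)}2\bmod\frac a2$ |
| | $a=b\le m$ | $xy(x+y+q)\bmod2a$; $\ \frac{xy(y+q)}2\bmod\frac a2$ |
| | otherwise | $x^2y\bmod\min(2a,b)$; $\ \frac{xy(y+q)}2\bmod\min(a,m)$ |
| triple | always | $xyw\bmod a$ |

**Theorem 1 (Integer-valued indices).** *Let $A$ be finite Abelian, and let $\nu_i\bmod N_i$ run over the table entries for all $A_{(p)}$. Summing the indices over the fermions gives an isomorphism*
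$$\mathcal W(A)\cong\bigoplus_i\mathbb Z_{N_i}.$$
*For each $i$ there is a closed background $M_i^5$ on which a fermion has $\eta=\nu_i/N_i$. In particular, a spectrum is anomaly-free if and only if all its indices vanish.*

A *16-plet* is the pullback of the $\mathbf{16}$ of $\mathrm{Spin}(10)$ along a homomorphism from $A$ to the maximal torus that sends $z$ to $-1$.

**Theorem 2 (All anomaly-free spectra).** *For a spectrum $R$ of a finite Abelian group $A\subset T$, the following are equivalent.*

1. *$R$ is anomaly-free.*
2. *$R$ is mass-equivalent to the restriction of a $T$-spectrum with no perturbative anomaly.*
3. *$R$ is mass-equivalent to a sum of 16-plets.*

**Theorem 3 (The restriction map).** *The image of $\mathrm{TP}_5^T\to\mathrm{TP}_5^A$ is $\mathcal W(A)$. It equals $\mathrm{TP}_5^A$ if and only if $A/\langle z\rangle$ can be generated by two elements.*

**Theorem 4 (Non-Abelian groups).** *Let $R$ be a spectrum of any finite group $G$.*

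1. *For odd $p$, the $p$-primary part of $\mathcal A(R)$ vanishes if and only if the $p$-primary parts of $c_1(R)\in H^2(G;\mathbb Z)$ and $c_3(R)\in H^6(G;\mathbb Z)$ vanish.*
2. *If a Sylow $p$-subgroup is Abelian, the $p$-primary part vanishes if and only if the table indices of that subgroup vanish. This includes $p=2$.*
3. *Let $G=\langle z\rangle\times G_0$, and let $S$ be a Sylow 2-subgroup of $G_0$. If $S$ is dihedral, the 2-primary part vanishes. If $S$ is generalized quaternion with involution $t$, it vanishes if and only if $(\dim R-\mathrm{Tr}\,R(t))/4$ is even.*

**Theorem 5 (No universal test manifolds).** *For every $d$ and every odd prime $p$, there is a finite $p$-group $G_0$ with an anomalous $\mathrm{Spin}\times G_0$ spectrum of seven Weyl fermions that is anomaly-free on every subgroup generated by $d$ elements.*

### E. Roadmap

Section II treats the torus. Section III reduces Theorems 1 and 2 to a statement about polynomials and constructs the new backgrounds. Sections IV and V prove that statement. Section VI proves Theorem 3, and Section VII proves Theorems 4 and 5. Section VIII gives applications.

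## II. Anomaly of 4d Weyl fermions with continuous symmetry

The symmetry attached to $T$ is $\mathrm{Spin}^c\times\mathrm U(1)^r$. Fermion charges $v=(q;x_i)$ lie in $\Lambda=(2\mathbb Z+1)\times\mathbb Z^r$. Since $\Omega_d^{\mathrm{Spin}^c}=0$ for $d=1,3,5$ and $B\mathrm U(1)^r$ has only even cells, $\Omega_3^T=\Omega_5^T=0$.

Let $u_0$ be the Chern form of the $\mathrm{Spin}^c$ determinant line, and let $u_1,\dots,u_r$ be the other Chern forms. For an even-dimensional manifold $W$, set
$$I_W(v)=\int_W\widehat A(TW)\exp\Big(\frac q2u_0+\sum_ix_iu_i\Big).$$
In dimension six this is an odd polynomial in $v$ of degree at most three. Let $\mathcal L$ be the lattice of such polynomials that are integer-valued on $\Lambda$.

A polynomial is integer-valued on $\Lambda$ exactly when it has integer coefficients in the basis $\binom{s}{j_0}\prod_i\binom{x_i}{j_i}$, where $s=(q-1)/2$. All integrality conditions below come from this test.

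The *support* of a monomial is the set of variables $x_i$ that it contains. Setting variables to zero shows that $\mathcal L$ is a direct sum over supports. Its components are:

| support | polynomial | lies in $\mathcal L$ exactly when |
|---|---|---|
| $\emptyset$ | $\gamma\frac{q^3-q}8+\epsilon q$ | $3\gamma,\ \epsilon\in\mathbb Z$ |
| $y$ | $\alpha e+\beta qy^2+\gamma y^3+\epsilon y$ | $\alpha,\ 2\beta,\ 6\gamma,\ \beta+\gamma+\epsilon\in\mathbb Z$ |
| $x,y$ | $xy(\alpha x+\beta y+\gamma q)$ | $2\alpha,\ 2\beta,\ 2\gamma,\ \alpha+\beta+\gamma\in\mathbb Z$ |
| $x,y,w$ | $\gamma xyw$ | $\gamma\in\mathbb Z$ |

We keep these names for the coefficients throughout.

**Lemma 1.** *Weyl fermions generate $\mathrm{TP}_5^T=\mathrm{Hom}(\Omega_6^T,\mathbb Z)$.*

*Proof.* The coefficients of $I_W$ give all rational characteristic numbers of a closed $W^6$. Hence $I:\Omega_6^T\to\mathcal L$ has finite kernel.

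The map is also onto. Two-spheres give $q$ and each $x_i$. On $\mathbb{CP}^2$, suitable bundles give
$$\frac{q^2-1}8,\qquad\frac{9q^2-1}8,\qquad\frac{(q+2y)^2-1}8,$$
whose combinations include $1$ and $y(y+q)/2$. The quadric threefold gives $(q^3-q)/24$, and $\mathbb{CP}^3$ gives $(y^3-y)/6$. These manifolds and their six-dimensional products span the lattices listed above.

Thus $\mathrm{TP}_5^T=\mathrm{Hom}(\mathcal L,\mathbb Z)$. By the definition of $\mathcal L$, this group is generated by the evaluations at points of $\Lambda$. ∎

## III. The $\eta$-invariant as a function of the charge

### A. Admissible functions

Let $X$ be the set of characters of $A$ with $\chi(z)=-1$, and let $\Gamma$ be the group of characters trivial on $z$. We extend functions on $X$ additively to $\mathbb Z[X]$. Call $P:X\to\mathbb R/\mathbb Z$ *admissible* if it vanishes on real spectra and on all elements
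$$\chi(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)(1-\lambda_4),\qquad\chi\in X,\quad\lambda_i\in\Gamma.\tag2$$
Condition (2) says that the fourth differences of $P$ vanish.

Let $\mathcal P(A)$ be the group of admissible functions. It is finite: the quotient of $\mathbb Z[X]$ by (2) has rank one, and a nonzero real spectrum has nonzero dimension. Let $\mathcal E(A)$ be the group of functions $\chi\mapsto\eta(M^5,\chi)$. We call these functions *realized*.

**Lemma 2.** *Realized functions are admissible. Every admissible function, pulled back to $\Lambda$, is the reduction modulo $\mathbb Z$ of an odd real polynomial of degree at most three.*

*Proof.* For a real spectrum in five dimensions, charge conjugation is antilinear, squares to $-1$, and anticommutes with the Dirac operator. The eigenvalues are therefore symmetric and the kernel has even dimension, so $\eta\in\mathbb Z$.

Any $A$-background $M$ bounds a $T$-background $W$. The Atiyah–Patodi–Singer theorem [16] gives $\eta(M,v)=I_W(v)\bmod\mathbb Z$, with a suitable orientation convention. Hence the fourth differences vanish.

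If $P$ is admissible, Newton's expansion lifts it to a real polynomial $\tilde P$ of degree at most three. The even polynomial $f(v)=\tilde P(v)+\tilde P(-v)$ is integer-valued and has degree at most two. Then $\tilde P-\frac{q+1}2f$ is an odd lift. ∎

Sections IV and V prove the following statement.

**Proposition 3.** *$\mathcal E(A)=\mathcal P(A)$. This group is the direct sum of the cyclic groups of order $N_i$ generated by the functions $\nu_i/N_i$.*

*Proof of Theorems 1 and 2 from Proposition 3.* By Pontryagin duality,
$$\mathcal W(A)\cong\mathrm{Hom}(\mathcal E(A),\mathbb R/\mathbb Z)\cong\mathbb Z[X]\big/\langle\text{real spectra, elements (2)}\rangle.\tag3$$
The first isomorphism gives Theorem 1.

Modulo real spectra, each negative term $-\psi$ of (2) can be replaced by $\bar\psi$. Write characters additively and put $\lambda_0=2\chi+\lambda_1+\dots+\lambda_4$. The resulting sixteen characters are the images of the weights
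$$\tfrac12(\pm\lambda_0\pm\lambda_1\pm\dots\pm\lambda_4)$$
with an even number of minus signs. As formal weights, $\chi,\lambda_1,\dots,\lambda_4$ form a basis of the weight lattice of $\mathrm{Spin}(10)$. So the elements (2) are precisely the 16-plets, modulo real spectra.

The conjugate of a 16-plet is again a 16-plet, so negative multiplicities can be removed. Hence (3) shows that statement 1 of Theorem 2 implies statement 3. Lifting $\chi$ and the $\lambda_i$ to $T$ shows that 3 implies 2, since the anomaly polynomial is odd and cubic in the charge. The formula $\eta=I_W$ shows that 2 implies 1. ∎

### B. Reductions

A homomorphism $A'\to A$ preserving $z$ induces maps $\mathcal P(A')\to\mathcal P(A)$ and $\mathcal E(A')\to\mathcal E(A)$, by restriction of characters. Projections onto factors show that both groups are direct sums over supports. In particular, each component of a realized function is realized. Diagonal embeddings allow substitutions such as $y\mapsto x\pm y$.

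Next, localize the last quotient in (3) at $p$, before dividing by real spectra. If $\lambda\in\Gamma$ has order prime to $p$, then $(1-\lambda)^4=0$ forces $\lambda$ to act trivially. Hence the $p$-primary part of $\mathcal P(A)$ comes from $A_{(p)}$. Since $\mathcal P(\langle z\rangle)=0$, the group $\mathcal P(A_{(p)})$ is a $p$-group, and
$$\mathcal P(A)=\bigoplus_p\mathcal P(A_{(p)}).$$

We may therefore assume $A=A_{(p)}$. We may also take polynomial coefficients in $\mathbb Z[1/p]$. Indeed, if $p^jP\in\mathcal L$, multiply $P$ by an integer that is $1$ modulo $p^j$ and clears the other denominators. Factors prime to $p$ can then be cancelled in integrality conditions.

An odd polynomial of degree at most three is admissible exactly when it is periodic modulo $\mathbb Z$ and integral on real characters. Let $\Delta$ denote the change under a shift by one period. For support $y$,
$$\begin{aligned}\Delta_qP&=\tfrac m2\alpha(q+m)y+2m\beta y^2,\\
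\Delta_yP&=n\alpha\tfrac{q^2-1}8+n\beta q(2y+n)+n\gamma(3y^2+3ny+n^2)+n\epsilon.\end{aligned}\tag4$$
For support $x,y$,
$$\begin{aligned}\Delta_qP&=2m\gamma xy,\\
\Delta_xP&=ay\big(\alpha(2x+a)+\beta y+\gamma q\big),\\
\Delta_yP&=bx\big(\alpha x+\beta(2y+b)+\gamma q\big).\end{aligned}\tag5$$

For each support we show that the functions $\nu_i/N_i$ generate the component, that its order is $\prod N_i$, and that a generating set is realized. The first two facts give the direct sum decomposition.

### C. Geometric representatives

We quote the following values from [1, 5]. Here $X(n;1,1)$ is the lens-space bundle over $S^2$ defined there, and $L(m;1,1,1)=S^5/\mathbb Z_m$ carries its $\mathbb Z_{2m}^{\rm F}$-structure:
$$\eta(X(n;1,1))=\frac{(n+1)(n+2)y^3}{6n},\qquad
\eta(L(m;1,1,1))=\frac{(2m^2+m+1)q^3-(m+3)q}{48m}.\tag6$$
By the product formula, $\mathrm{K3}\times S^1$ realizes $2y/n$. For even $m$, the Enriques surface is a $\mathbb Z_{2m}^{\rm F}$-background of index one [1]. Its products with circles realize $q/2m$ and $y/n$.

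The mixed anomalies need one further construction.

**Lemma 4.** *Let $A=A'\times\mathbb Z_N$ with $z\in A'$, and let $y$ be the $\mathbb Z_N$ charge. Let $Y^3$ be a closed $A'$-background with $N[Y]=0$ in $\Omega_3^{A'}$. Let $U^4$ be a filling of $Y$ for the torus containing $A'$. Then $y\,(I_U+\mathrm{const})$ is realized.*

*Proof.* Choose an $A'$-background $V^4$ with $\partial V=NY$. Let $C$ be the bounding spin circle with unit $\mathbb Z_N$ holonomy. Choose a spin surface $\Sigma$ with a $\mathbb Z_N$-bundle and $\partial\Sigma=NC$. Gluing along $N$ copies of $Y\times C$ gives the closed background
$$M=(V\times C)\cup(Y\times\Sigma).$$

Let $D$ be a disc bounding $C$, with $\mathrm U(1)$ flux $1/N$. Glue $V\times D$, $U\times\Sigma$ and $N$ oppositely oriented copies of $U\times D$ along their common faces $Y\times D$ and $U\times C$. The result $W$ has boundary $M$.

Use product metrics, and connections that are flat on collars. The six-dimensional index density vanishes wherever the gauge field is flat, so smoothing the corners does not change its integral. Therefore
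$$I_W=I_VI_D+I_UI_\Sigma-NI_UI_D.$$
Here $I_D=y/N$ and $I_\Sigma=0$, while $I_V$ is independent of the charges. Reversing the orientation of $M$ gives the claim. ∎

Let $a\ge2$ be a power of two. Let $L_a$ be the three-dimensional lens space bounding the spin disc bundle of Euler number $a$ over $S^2$. The generating line bundle on the disc bundle has square $\pm1/a$ and restricts to a flat bundle of order $a$. With a suitable orientation,
$$I_U=\frac{x^2}{2a}+\mathrm{const}.\tag7$$

Put this $\mathbb Z_a$-bundle into $\mathbb Z_a^2$ diagonally, and subtract the two copies of $L_a$ in which it is put into a single factor. This gives a background $Y_a$ with
$$I_U=\frac{xy}a+\mathrm{const}.\tag8$$

**Lemma 5.** *In spin bordism, $2a[L_a]=0$ and $a[Y_a]=0$ for $a\ge4$, while $8[L_2]=0$ and $4[Y_2]=0$. For the symmetry $\mathbb Z_{2m}^{\rm F}\times\mathbb Z_2$ with $m$ even, $4[L_2]=0$.*

*Proof.* The 2-skeleton of $B=B\mathbb Z_a$ is the Moore space $K_a=S^1\cup_ae^2$, and $\Omega_3^{\rm Spin}(B,K_a)=\mathbb Z_a$. Hence $a[L_a]$ comes from the middle term of
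$$0\to\Omega_2^{\rm Spin}\to\Omega_3^{\rm Spin}(K_a)\to\Omega_1^{\rm Spin}\to0.$$
Both outer groups are $\mathbb Z_2$. Compare this with the sequence for $K_2$, using the map $K_2\to K_a$ of degree $a/2$ on the circle and degree one on the 2-cell. It follows that $2a[L_a]$ is a multiple of
$$\tfrac a2\,[S_R\times S_R\times S^1],$$
where $S_R$ is the periodic spin circle. The class in brackets has order at most two. This proves the spin statements for $L_a$.

If $m$ is even, then $z=g^2$ for some $g$. So $S_R$ is bordant to twice the circle with holonomy $g$. Since $2[S_R]=0$, the torus $S_R\times S_R$ bounds, and $4[L_2]=0$.

The class $[Y_a]$ projects to zero in each factor. It therefore lies in $\tilde\Omega_3^{\rm Spin}(B\wedge B)$, which is a quotient of $\tilde\Omega_3^{\rm Spin}(K_a\wedge K_a)$. The stable identity map of $K_a$ has order $a$ for $4\mid a$ and order four for $a=2$ [17]. ∎

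## IV. From $\mathrm{Spin}\times\mathrm U(1)^r$ symmetry to finite Abelian symmetry

We prove Proposition 3 for $m=1$. The component with empty support vanishes, because its only character is real. Periodicity in $q$ gives $\alpha,2\beta\in\mathbb Z$ in (4) and $2\gamma\in\mathbb Z$ in (5). After subtracting elements of $\mathcal L$, we may assume that $P$ does not involve $q$.

### A. One factor

For $P=\gamma y^3+\epsilon y$, periodicity is equivalent to $3n\gamma,\ n\epsilon\in\mathbb Z$. For odd $p$ there is no further condition. The component has order $n^2$ and is generated by the entries of Table I.

For $p=2$, the real character $y=n/2$ adds the condition
$$\frac{\gamma n^3}8+\frac{\epsilon n}2\in\mathbb Z.$$
If $n=2$, this forces $P\in\mathcal L$. If $n\ge4$, it says $\epsilon\in\frac2n\mathbb Z$. The component then has order $n^2/4$ and is generated by $y^3/n$ and $2(y^3-y)/n$.

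In every case the functions realized by $X(n;1,1)$ and $\mathrm{K3}\times S^1$ generate.

### B. Mixed terms at odd primes

Periodicity requires the coefficients of $x^2y$, $xy^2$ and $xyw$ to lie in $\frac1a\mathbb Z$. Membership in $\mathcal L$ requires them to be integers. This gives Table I.

Put $\kappa=\gcd(3,p)$. Substitute $x\pm y$ and $x+y+w$ into the realized function $y^3/(\kappa a)$ of $\mathbb Z_a$. The components of largest support are
$$\frac{3(xy^2\pm x^2y)}{\kappa a},\qquad\frac{6xyw}{\kappa a},$$
and these generate.

### C. Mixed terms at the prime two

For $P=\alpha x^2y+\beta xy^2$, periodicity and the real character $(a/2,b/2)$ give
$$2a\alpha,\quad b\alpha,\quad a\beta,\quad\frac{ab(a\alpha+b\beta)}8\ \in\mathbb Z.$$
For $a=b=2$ these force $P\in\mathcal L$. For $b\ge4$ they reduce to
$$\alpha\in\tfrac1{N'}\mathbb Z,\qquad\beta\in\tfrac1a\mathbb Z,\qquad N'=\min(2a,b,ab/4).$$
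Here $a\mid N'$. The component has order $N'a/2$ and is generated by $x^2y/N'$ and $xy(x+y)/a$.

Apply Lemma 4 with $Y=(2a/N')L_a$ and $N=b$. Its hypothesis holds by Lemma 5, because $N'\mid b$ for $a\ge4$ and $2N'\mid b$ for $a=2$. By (7), the mixed component of the result is $x^2y/N'$.

For $a\ge4$, exchange the roles of the two factors. Taking $Y=2L_a$, with its bundle in $\mathbb Z_a\subset\mathbb Z_b$, and $N=a$ realizes $xy^2/a$. For $a=2$, the generator $xy(x+y)/a$ is zero.

For $P=\gamma xyw$, the conditions are $a\gamma,\ abc\gamma/8\in\mathbb Z$. The component vanishes if $a=b=c=2$. Otherwise it is $\mathbb Z_a$, and Lemma 4 with $Y=Y_a$ and $N=c$ realizes its generator, by (8).

## V. From $\mathrm{Spin}^c\times\mathrm U(1)^r$ symmetry to finite Abelian symmetry

Now let $p=2$ and $m\ge2$. There are no real characters in $X$, so only periodicity is required.

### A. The factor $\mathbb Z_{2m}^{\rm F}$

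For $P=\gamma(q^3-q)/8+\epsilon q$, periodicity says
$$2m\gamma\in\mathbb Z,\qquad2m\epsilon+\tfrac12m(1+3m)\gamma\in\mathbb Z.$$
The component has order $4m^2$. It is generated by $q/2m$ together with any solution having $2m\gamma$ odd. One such solution is
$$\Phi_m(q)=\frac{q^3+(2m-3)q}{16m}.$$
The identity $4\Phi_m-(q^3-q)/4m=(m-1)q/2m$ shows that the entries of Table II generate.

By (6), $3\eta(L(m;1,1,1))$ is another solution with $2m\gamma$ odd. Since $q/2m$ is realized, so is the whole component.

### B. One further factor

The conditions from (4) are
$$k\alpha,\quad\tfrac m2\alpha+2m\beta,\quad2n\gamma,\quad2n\beta+n\gamma,\quad n^2\beta+n\epsilon\ \in\mathbb Z.\tag9$$
They imply $4k\beta\in\mathbb Z$. When $\beta=0$, they reduce to $l\alpha,\ n\gamma,\ n\epsilon\in\mathbb Z$. The solutions with $\beta=0$ thus form a subgroup of order $ln^2/2$, generated by $e/l$, $y^3/n$ and $y/n$.

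Let $j\ge2$ divide $k$. The homomorphism $\mathbb Z_{2j}^{\rm F}\to\mathbb Z_{2m}^{\rm F}\times\mathbb Z_n$ with $1\mapsto(m/j,n/j)$ restricts the charge $(q,y)$ to $q+2y$. It realizes
$$\Phi_j(q+2y)-\Phi_j(q)=\frac{F_j}{4j}.\tag{10}$$
For $j=k$ this has $\beta=3/4k$, which generates $\frac1{4k}\mathbb Z/\frac12\mathbb Z$. The component therefore has order $kln^2$ and is generated by
$$F_k/4k,\qquad e/l,\qquad y^3/n,\qquad y/n.$$

The last two functions are realized by Section III C. For $n=2$ they coincide. To realize $e/l$ when $l\ge2$, use $\mathbb Z_{4l}^{\rm F}$ with $1\mapsto(m/2l,n/l)$. This gives $\Phi_{2l}(q+4y)-\Phi_{2l}(q)$, and
$$2\cdot\frac{F_l}{4l}-\big(\Phi_{2l}(q+4y)-\Phi_{2l}(q)\big)=\frac{3e-y^3}l.$$
Hence the whole component is realized.

The table entries, divided by their moduli, satisfy (9), and the moduli multiply to $kln^2$. It remains to check that they generate. For $n\le2m$ we have $n\mid4k$ and $n\mid4l$, so generation follows from
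$$F_k-3y(qy+1)-2(y^3-y)-12e=(k-1)y,$$
in which $k-1$ is odd. For $n\ge4m$, three entries generate the subgroup with $\beta=0$, and the fourth has $\beta=1/4k$.

### C. Two and three further factors

The conditions from (5) are
$$2m\gamma,\quad2a\gamma,\quad2a\alpha,\quad a(\beta+\gamma),\quad b(\alpha+\gamma)\ \in\mathbb Z.$$
Put $h=\min(a,m)$ and $N''=\min(2a,b)$. Then $2h\gamma\in\mathbb Z$, and
$$H=\frac{xy(x+y+q)}{2h}$$
is a solution. The solutions with $\gamma=0$ are generated by $x^2y/N''$ and $xy(x+y)/a$. The component has order $hN''a/2$, which is the product of the listed moduli.

If $a=b\le m$, the table entries generate because $2H-xy(y+q)/a=x^2y/a$. Otherwise $2h\mid N''$, and they generate because $H=x^2y/2h+xy(y+q)/2h$.

For realization, substitute $y\mapsto x+y$ in (10) with $j=h$. The mixed component is $3H$, so $H$ is realized. The solutions with $\gamma=0$ are realized as follows:

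- For $a\ge4$, they come from the subgroup $\langle z\rangle\times\mathbb Z_a\times\mathbb Z_b$.
- For $a=b=2$, the only nonzero one is $x^2y/2\equiv2H$.
- For $a=2$ and $b\ge4$, apply Lemma 4 with $Y=L_2$ and $N=b$, using the last part of Lemma 5. This gives $x^2y/4$.

Finally, a triple contributes $\mathbb Z_a$, generated by $xyw/a$. For $a\ge4$ it is realized by Section IV C. For $a=2$, substituting $y\mapsto x+y+w$ in $F_2/8$ gives the component $3xyw/2$.

This completes the proof of Proposition 3, and hence of Theorems 1 and 2. ∎

## VI. The image of the restriction map

The first assertion of Theorem 3 follows from Lemma 1, since every character in $X$ extends to $T$.

**Two generators suffice.** Call a symmetry type *toral* if it is $\mathrm{Spin}\times\mathrm U(1)^j$ or $\mathrm{Spin}^c\times\mathrm U(1)^j$. For these types, $\Omega_3=\Omega_5=0$ and $\Omega_4$ is torsion-free. This follows from the low-degree coefficient groups and the splitting
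$$\Omega_d^{\rm Spin}(B\times B\mathrm U(1))\cong\Omega_d^{\rm Spin}(B)\oplus\Omega_{d-2}^{\mathrm{Spin}^c}(B).$$
Twisting a toral type by the line bundle of a character gives another toral type, since the twist depends only on $w_2$.

Suppose $H'\subset H$ is obtained by breaking one $\mathrm U(1)$ to a cyclic group. Then $BH'\to BH$ is the circle bundle of a line bundle $\tau$. The Gysin sequence and its Anderson dual [15] give exact sequences
$$\Omega_3^{H}(\tau)\to\Omega_4^{H'}\to\Omega_4^H,\qquad
\mathrm{TP}_5^H\to\mathrm{TP}_5^{H'}\to\mathrm{TP}_4^H(\tau).\tag{11}$$
The same sequences hold with an additional twist. The group $\mathrm{TP}_4$ vanishes when $\Omega_4$ is torsion-free and $\Omega_5$ is finite [18].

Let $H_2\subset H_1\subset H_0$ be two such steps with $H_0$ toral. By (11), the first restriction map is onto. The first sequence of (11) also embeds $\Omega_4^{H_1}(\tau)$ in a torsion-free group. The group $\Omega_5^{H_1}(\tau)$ is finite, because the rational homology of $BH_1$ lies in even degrees. So the second restriction map is onto as well.

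Suppose $A/\langle z\rangle$ has two generators. If $z$ is a square, then $A=\mathbb Z_{2m}^{\rm F}\times\mathbb Z_n$, and we take $H_0=\mathrm{Spin}^c\times\mathrm U(1)$. Otherwise $A=\langle z\rangle\times\mathbb Z_a\times\mathbb Z_b$, and we take $H_0=\mathrm{Spin}\times\mathrm U(1)^2$. In this case restriction from $\mathrm{Spin}^c\times\mathrm U(1)^2$ to $H_0$ is also onto, by (11). In both cases $\mathcal W(A)=\mathrm{TP}_5^A$.

**Three generators do not.** If $A/\langle z\rangle$ needs at least three generators, some prime $p$ divides three of the numbers $m,n_1,\dots,n_r$ in (1). Let $\mathbb Z_n$ be one of the corresponding factors other than $\mathbb Z_{2m}^{\rm F}$. Consider
$$M=S^1\times S^1\times(S^3/\mathbb Z_n),$$
with the generators of the other two factors as holonomies on the circles.

Let $f_1,f_2,f_3$ be the mod-$p$ gauge fields of the three factors, and let $u$ be the Chern class of the generating character of $\mathbb Z_n$. Then $\int_Mf_1f_2f_3u\ne0$, so $[M]\ne0$. However, a flat line bundle on the two-torus has index zero. The product formula gives $\eta(M,\chi)=0$ for every $\chi$. Hence $\mathcal W(A)\ne\mathrm{TP}_5^A$. ∎

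## VII. From Abelian to non-Abelian symmetry

Let $G_{(p)}$ be generated by $z$ and a Sylow $p$-subgroup. Restriction to $G_{(p)}$ is injective on the $p$-primary parts of $H^*(G;\mathbb Z)$ and $\mathrm{TP}_5^G$. Indeed, transfer followed by projection multiplies homology by the index $[G:G_{(p)}]$. It is therefore a $p$-local equivalence, for the classifying space and for the Thom spectrum. Part 2 of Theorem 4 now follows from Theorem 1.

### A. Odd primes

For part 1 we may assume that the symmetry is $\mathrm{Spin}\times S$, with $S$ a $p$-group. The background $\mathrm{K3}\times S^1$ with holonomy $g$ has phase $(\det R(g))^{\pm2}$. Anomaly cancellation therefore requires $c_1(R)=0$.

Assume $c_1(R)=0$. After adding neutral fermions, $R$ takes values in $\mathrm{SU}(N)$ with $N\ge3$. Since $\Omega_5^{\rm Spin}(B\mathrm{SU}(N))=0$ [6], every background $M$ bounds a spin manifold $W$ over which the $\mathrm{SU}(N)$-bundle extends. The index density is half the third Chern form, so
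$$2\eta(M,R)=\int_Wc_3=\langle\hat c_3(R),[M]\rangle\pmod{\mathbb Z}.$$
Here $\hat c_3(R)\in H^5(S;\mathbb R/\mathbb Z)$ is the Cheeger–Simons class. The Bockstein isomorphism sends it to $-c_3(R)$ [19].

The group $\Omega_5^{\rm Spin}(BS)$ has odd order, so the factor two is harmless. It maps onto $H_5(S;\mathbb Z)$, because the only possible $p$-local Atiyah–Hirzebruch differential lands in $\Omega_4^{\rm Spin}$, which splits off. Thus $\mathcal A(R)=0$ exactly when $c_3(R)=0$. ∎

### B. Dihedral and quaternion Sylow subgroups

All representations of a dihedral group are real, so they have no anomaly.

Let $S\subset\mathrm{SU}(2)$ be generalized quaternion. Its irreducible representations with $t=1$ are real. The others are doublets $V_j$ with $j$ odd, where $V_1$ is the defining representation. The number of doublets in $R$ is $(\dim R-\mathrm{Tr}\,R(t))/4$.

For $j\ge3$, comparison of characters shows that $V_j$ is the restriction of $\mathrm{Sym}^jV_1-\mathrm{Sym}^{j-2}V_1$. The $\mathrm{SU}(2)$ anomaly lies in $\mathbb Z_2$, and it is nonzero for $\mathrm{Sym}^jV_1$ exactly when $j\equiv1\bmod4$ [6, 20]. So all $V_j$ have the same anomaly, of order at most two. Since $Q_8\subset S$, it remains to show that the $Q_8$ doublet is anomalous.

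Let $\pi$ be generated by the unit translation $t_4$ in the fourth coordinate of $\mathbb R^5$ and by
$$\begin{aligned}
g_1(x)&=(x_1+\tfrac12,\,-x_2+\tfrac12,\,-x_3,\,x_4,\,x_5),\\
g_2(x)&=(-x_1,\,x_2+\tfrac12,\,-x_3+\tfrac12,\,x_4,\,x_5),\\
g_3(x)&=(-x_1,\,-x_2,\,-x_3,\,-x_4,\,x_5+1).\end{aligned}$$
The first two elements generate the fundamental group of the flat Hantzsche–Wendt three-manifold $\mathrm{HW}$. Its defining relations are $g_1g_2^2g_1^{-1}=g_2^{-2}$ and $g_2g_1^2g_2^{-1}=g_1^{-2}$. Its unit translations are $t_1=g_1^2$, $t_2=g_2^2$ and $t_3=(g_1g_2)^{-2}$. Conjugation by $g_3$ acts by
$$g_1\mapsto(t_1t_2)^{-1}g_1,\qquad g_2\mapsto(t_2t_3)^{-1}g_2,\qquad t_4\mapsto t_4^{-1}.$$
Thus $M=\mathbb R^5/\pi$ is a flat mapping torus of $\mathrm{HW}\times S^1$.

Define $\rho:\pi\to Q_8$ by
$$\rho(g_1)=\mathbf i,\qquad\rho(g_2)=\mathbf j,\qquad\rho(g_3)=\rho(t_4)=1.$$
This respects all the relations, since $\rho(t_1)=\rho(t_2)=\rho(t_3)=-1$. Let $\sigma$ be the sign character equal to $-1$ on $g_3$ and $+1$ on the other generators.

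Identify the first four coordinate vectors with $\mathbf i,\mathbf j,\mathbf k,1$. The linear part of $g\in\pi$ is then $v\mapsto\sigma(g)\rho(g)v\rho(g)^{-1}$. Hence
$$(\rho,\sigma\rho):\pi\to\mathrm{SU}(2)\times\mathrm{SU}(2)=\mathrm{Spin}(4)\subset\mathrm{Spin}(5)$$
is a spin structure. Its spinor bundle is the flat bundle $\rho\oplus\sigma\rho$.

Couple the Dirac operator to the doublet $\rho$. The eigenvalues are symmetric because $\rho$ is self-conjugate. On a closed flat manifold the zero modes are parallel, so their number is
$$\dim\big((\rho\oplus\sigma\rho)\otimes\rho\big)^\pi=1.$$
Here we used that $\rho$ is irreducible and that $g_3$ distinguishes $\sigma\rho$ from $\rho$. Therefore $\eta(M,\rho)=\frac12$. This completes the proof of Theorem 4. ∎

### C. Anomalies invisible to small subgroups

Choose $2g>d$. Let $V=\mathbb F_p^{2g}$, and let $\theta\in\Lambda^2V$ have rank $2g$. Make $E=V\times\Lambda^2V$ a group by
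$$(v,\omega)(v',\omega')=(v+v',\ \omega+\omega'+\tfrac12v\wedge v').$$
Set
$$G'=(\mathbb Z_{p^2}\times E)/\langle(p,0,-\theta)\rangle,\qquad\lambda(s,v,\omega)=\exp(2\pi\mathrm is/p).$$
The $p$-th power of $(1,0,0)$ equals $(0,0,\theta)$, which lies in the commutator subgroup. So $\lambda$ does not lift to a homomorphism to $\mathbb Z_{p^2}$. Equivalently, $c_1(\lambda)\ne0$ modulo $p$.

A subgroup generated by $d$ elements projects into a proper subspace $V'\subset V$. Since $\theta\notin\Lambda^2V'$, there is a linear form $\varphi$ on $\Lambda^2V$ with $\varphi(\Lambda^2V')=0$ and $\varphi(\theta)=1$. On this subgroup,
$$(s,v,\omega)\mapsto s+p\,\varphi(\omega)\in\mathbb Z_{p^2}$$
is a well-defined homomorphism lifting $\lambda$. Hence $c_1(\lambda)$ becomes divisible by $p$ there.

Now take $G_0=\mathbb Z_p\times G'$, and let $\mu$ be the generating character of the first factor. The spectrum
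$$R=\mu^2\lambda+2\,\bar\mu\bar\lambda+\lambda+\bar\mu^2+2\mu$$
has $c_1(R)=0$ and $c_3(R)=2c_1(\mu)^2c_1(\lambda)$. The latter class is nonzero, by the mod-$p$ Künneth formula. It vanishes on every subgroup with $d$ generators, because $p\,c_1(\mu)=0$. Theorem 5 follows from part 1 of Theorem 4. ∎

In particular, no connected five-manifold whose fundamental group has at most $d$ generators detects this anomaly.

## VIII. Discussions and applications

### A. Comparison with the cyclic case

For a single cyclic group, the tables reproduce the groups and cancellation conditions of [1, 5]. The mixed rows contain conditions that no cyclic subgroup sees.

For example, take $\mathrm{Spin}\times\mathbb Z_4^2$ with two fermions of each charge $(1,0)$, $(0,1)$ and $(1,1)$. Along any homomorphism from $\mathbb Z_4$, the cubic sum is $2(i^3+j^3+(i+j)^3)\equiv0\bmod4$. Every cyclic subgroup is therefore anomaly-free. The full group is anomalous, since $\sum x^2y=2\bmod4$.

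When $A/\langle z\rangle$ has two generators, Theorems 1 and 3 compute the entire anomaly group. For instance,
$$\mathrm{TP}_5(\mathrm{Spin}\times\mathbb Z_4^2)=\mathbb Z_4^3\oplus\mathbb Z_2.$$
This case includes the combined discrete $\mathbf B-\mathbf L$ and $\mathbf B+\mathbf L$ symmetries considered in [7].

### B. Application I: symmetric mass generation

The $\mathbf{16}$ of $\mathrm{Spin}(10)$ is the basic example in proposals to gap chiral fermions by interactions [21]. Theorem 2 shows that, up to ordinary masses, it generates every anomaly-free spectrum with finite Abelian symmetry. A mechanism that gaps one $\mathbf{16}$ while preserving the maximal torus would therefore apply to all such spectra. We make no claim about the dynamics of such a mechanism.

### C. Application II: flavor groups

The Sylow 2-subgroup of the flavor group $T'=\mathrm{SL}(2,\mathbb F_3)$ is $Q_8$. By Theorem 4, an anomaly-free $\mathrm{Spin}\times T'$ spectrum must satisfy
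$$n(\mathbf 2)+n(\mathbf 2')+n(\mathbf 2'')\equiv0\pmod2.$$
Ref. [12] reports no anomaly for $Q_8$ and only an order-nine anomaly for $T'$. The manifold of Section VII B shows that this parity condition must be added.

### Conclusion

The Weyl fermion anomaly is now explicit for every finite Abelian symmetry. For arbitrary finite groups, its odd part is decided by two Chern classes. We have not computed the quotient $\mathrm{TP}_5^A/\mathcal W(A)$ when it is nonzero. We also have no closed formula for the 2-primary anomaly of a general non-Abelian Sylow subgroup.
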